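\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\title[Semi-meander diagrams of virtual and welded knots]{Semi-meander diagrams of virtual and welded knots: a solution of the efficiency problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cro}{\operatorname{cr}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\begin{document}

\begin{abstract}
We study the number of crossings needed to present a virtual knot as a union of a few arcs without self-crossings. It is proved that there are virtual knots with at most $n$ crossings all of whose semi-meander diagrams, i.\,e., diagrams made of two such arcs, have at least $2^{n/8-4}-1$ crossings. This answers in the negative the question of Belousov, Chernov, Malyutin, and Sadykov about efficient construction of such diagrams, and shows that their exponential upper bound is optimal up to the base. More generally, $k$ arcs suffice for a polynomial bound if and only if $n/k=O(\log n)$. We also prove that the phenomenon disappears for welded knots: two arcs require at most $2n^2+3n$ crossings, and three arcs at most $5n$.
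\end{abstract}
\maketitle

\section{Introduction}

This paper belongs to the theory of virtual knots and is concerned with the price, measured in crossings, of cutting a diagram into a small number of arcs that do not cross themselves. A diagram made of two such arcs is called \emph{semi-meander}. In~\cite{BCMS24}, Y.~Belousov, V.~Chernov, A.~Malyutin, and R.~Sadykov showed that every virtual knot has a semi-meander diagram, and posed the problem of constructing such diagrams efficiently. We consider this problem together with two natural companions.
\begin{itemize}
\item[(Q1)] Can a virtual knot diagram with $n$ crossings be turned into a semi-meander diagram of polynomial, or at least subexponential, size?
\item[(Q2)] How many arcs must be allowed for a polynomial size to be attainable?
\item[(Q3)] What happens for welded knots?
\end{itemize}

For classical knots, the existence of semi-meander diagrams goes back to G.~Hotz~\cite{Hot60}; the history is told in~\cite{BM18}. The shortest proof pulls the self-crossings of an arc, one at a time, over an endpoint of that arc. This \emph{finger move} is due to M.~Ozawa~\cite{Oza07} (see also~\cite{AST11}), and Belousov and Malyutin~\cite{BM18} applied it to the edges of spatial graphs. Each finger move may triple the number of crossings. N.~Owad~\cite{Owa18} and C.~Even-Zohar, J.~Hass, N.~Linial, and T.~Nowik~\cite{EHLN19} asked whether the resulting exponential growth can be avoided, and Belousov~\cite{Bel23} obtained the bound $0.31\cdot1.558^n$ for $n>10$ with the help of flype-like transformations. Such transformations are not available for virtual knots. There, finger moves give the bound $\sqrt3^{\,n}$, with $n$ counting both classical and virtual crossings~\cite{BCMS24}. We know of no earlier superpolynomial lower bound in any of these settings.

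Below, we answer (Q1)--(Q3). The finger move turns out to be essentially optimal for virtual knots. For welded knots, it can be made far cheaper by first laying an auxiliary copy of the arc along which the finger travels. The corresponding question for classical knots is not decided here; see Section~\ref{subsec:classical}. We need a few definitions to state the results.

\subsection*{Gauss diagrams and $k$-arc diagrams}
A \emph{Gauss diagram} is an oriented circle with finitely many signed arrows, one for each classical crossing. An arrow points from the overpass (its \emph{tail}) to the underpass (its \emph{head}). A \emph{virtual knot} is a class of Gauss diagrams modulo the Reidemeister moves~\cite{Kau99,GPV00}. A \emph{welded knot} is obtained if we also allow two adjacent tails to be exchanged~\cite{FRR97,MY19}. Unless stated otherwise, ``crossing'' means ``classical crossing''.

Let $k\ge2$. Following~\cite{BCMS24}, we call a Gauss diagram a \emph{$k$-arc diagram} if its circle can be cut into $k$ arcs so that no arrow has both ends on the same arc. The semi-meander diagrams are the $2$-arc diagrams. For a virtual knot~$K$, we denote by $\cro(K)$ the least number of crossings in a diagram of~$K$, and by $\cro_k(K)$ the least number of crossings in a $k$-arc diagram of~$K$.

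\begin{thm}\label{th:lower}
For each $n\ge4$ there is a virtual knot $K$ with $\cro(K)\le n$ such that
\[
\cro_k(K)\ \ge\ k\Bigl(2^{\frac{n}{4k}-5}-\frac12\Bigr)\qquad\text{for all }k\ge2 .
\]
In particular, $\cro_2(K)\ge 2^{n/8-4}-1$.
\end{thm}

The exponent has the right order in both variables.

\begin{thm}\label{th:upper}
If $K$ is a virtual knot with $\cro(K)\le n$, then $\cro_k(K)\le n\cdot3^{\lceil 2n/k\rceil}$ for all $k\ge2$.
\end{thm}

\begin{thm}\label{th:welded}
If a welded knot has a diagram with $n$ crossings, then it has a $3$-arc diagram with $5n$ crossings and a semi-meander diagram with at most $2n^2+3n$ crossings.
\end{thm}

To prove Theorem~\ref{th:lower}, we deform a conformal structure on the carrying surface until a given simple arc becomes short. This takes a time logarithmic in the number of crossings on the arc, and the ends of the arc can only move at a bounded speed. Such deformations, and logarithmic bounds in terms of intersection numbers, are familiar from the theory of the curve complex~\cite{MM99,Hem01}. Related effects are the unbounded word length with respect to simple curves~\cite{Cal08} and the growth of dilatations of point-pushing maps~\cite{Dow11}. We do not use these results; what matters for us is that the speed is independent of the genus.

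Section~\ref{sec:lower} contains the proof of Theorem~\ref{th:lower}. In Section~\ref{sec:remarks}, we comment on algorithms, on knots of bounded genus, and on classical knots. Section~\ref{sec:upper} proves Theorem~\ref{th:upper} and answers~(Q2). Theorem~\ref{th:welded} is proved in Section~\ref{sec:welded}.

\section{Proof of Theorem~\ref{th:lower}}\label{sec:lower}

Let $\Sigma$ denote a closed connected oriented surface. Each Gauss diagram is realized, without virtual crossings, by the projection of a knot in some $\Sigma\times[0,1]$: one thickens the underlying $4$-valent graph and caps off the boundary circles. Suppose that a knot in $\Sigma\times[0,1]$ misses $C\times[0,1]$, where $C$ is a non-contractible simple closed curve. A \emph{destabilization} consists in cutting $\Sigma$ along~$C$, capping off the new boundary circles, and keeping the component that carries the knot. Virtual knots are precisely the classes of knots in thickened surfaces modulo isotopies, homeomorphisms, and destabilizations~\cite{CKS02}. A representative is \emph{irreducible} if it cannot be destabilized after any isotopy. We will use the following result.

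\begin{thm}[Kuperberg~\cite{Kup03}]\label{th:Kuperberg}
Each virtual knot has an irreducible representative, which is unique up to a homeomorphism of thickened surfaces.
\end{thm}

By a \emph{$k$-arc curve} on $\Sigma$ we mean an immersed closed curve whose only singularities are transverse double points and which is cut into $k$ embedded arcs by $k$ non-singular points. The next lemma moves our problem to a fixed surface. It is close in spirit to Manturov's projection~\cite{Man13}, which is applied to $k$-arc diagrams in~\cite{BCMS24}.

\begin{lem}\label{lem:descent}
Let $K\subset\Sigma\times[0,1]$ be the irreducible representative of a virtual knot having a $k$-arc diagram with $N$ crossings. Then the projection of $K$ is freely homotopic in $\Sigma$ to a $k$-arc curve with at most $N$ double points.
\end{lem}

\begin{proof}
The conclusion holds for the representative that realizes the given diagram, and it is preserved by isotopies and homeomorphisms. Since destabilizations lower the genus, Theorem~\ref{th:Kuperberg} shows that it suffices to check that they preserve it too.

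Suppose that the projection $c_0\subset\Sigma$ misses a non-contractible simple closed curve~$C$ and is homotopic to a $k$-arc curve~$c$. Let $F$ be the component of $\Sigma\setminus C$ containing~$c_0$. Let $F_0\supset c_0$ be a compact surface obtained from $F$ by removing collars of its ends. The group $\pi_1(F)$ injects into $\pi_1(\Sigma)$; let $\widehat\Sigma$ be the corresponding cover. Then $F_0$ lifts to $\widehat\Sigma$, and the complement of the lift is a union of annuli. Hence there is a diffeomorphism $\widehat\Sigma\to F$ that is the identity on~$F_0$.

The homotopy from $c_0$ to $c$ lifts to a homotopy from $c_0$ to a closed curve $\widehat c$ in $\widehat\Sigma$. Two parameter values give a double point of $\widehat c$ only if they give a double point of~$c$. So $\widehat c$ is a $k$-arc curve with no more double points than~$c$. It remains to note that $\widehat\Sigma\cong F$ is a subset of the destabilized surface.
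\end{proof}

We now describe the examples. For $r\ge1$, consider a closed curve $\gamma_r$ that passes through its $4r$ double points in the cyclic order
\begin{equation}\label{eq:word}
x_1y_1x_1y_1\ \ x_2y_2x_2y_2\ \cdots\ x_{2r}y_{2r}x_{2r}y_{2r}.
\end{equation}
At both $x_i$ and $y_i$, the second passage crosses the first one from right to left if $i$ is odd, and from left to right if $i$ is even. These data define a ribbon graph. Let $\Sigma_r$ be the surface obtained by capping off its boundary.

To find the faces, take a block $xyxy$ with an odd index. Let $e_0,\dots,e_4$ be the consecutive edges of $\gamma_r$, starting with the one that enters the block and ending with the one that leaves it. Turning left at each vertex, we trace the two boundary paths
\[
e_0\,e_3\,e_1^{-1}e_2^{-1}e_3^{-1}e_1\,e_4\qquad\text{and}\qquad e_4^{-1}e_2\,e_0^{-1}.
\]
Thus the face to the left of $e_0$ and $e_4$ gets six corners in the block, and the face to their right gets two. In a block with an even index these numbers are interchanged. Therefore there are exactly two faces, each with $8r$ corners, and $\Sigma_r$ has genus~$2r$.

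We make both faces regular right-angled hyperbolic $8r$-gons. Then $\Sigma_r$ becomes a hyperbolic surface, and $\gamma_r$ becomes a closed geodesic that crosses itself at right angles.

Any knot in $\Sigma_r\times[0,1]$ whose projection is homotopic to a power $\gamma_r^p$, $p\ge1$, is irreducible. Indeed, let $C$ be a non-contractible simple closed curve. Its geodesic representative is simple, so it differs from~$\gamma_r$. It cannot lie inside a face, so it crosses $\gamma_r$ transversely. Hence $C$ meets every curve homotopic to~$\gamma_r^p$.

\begin{prop}\label{pr:curve}
If a $k$-arc curve on $\Sigma_r$ with $N$ double points is freely homotopic to $\gamma_r^p$, where $p\ge1$, then
\[
N\ \ge\ \frac k2\Bigl(2^{\frac{rp}{k}-\frac72}-1\Bigr).
\]
\end{prop}

This implies Theorem~\ref{th:lower}. Put $r=\lfloor n/4\rfloor$, and let $K$ be the virtual knot obtained from $\gamma_r$ by an arbitrary choice of over- and underpasses. Then $\cro(K)\le4r\le n$. By Lemma~\ref{lem:descent} and Proposition~\ref{pr:curve} with $p=1$, we have $\cro_k(K)\ge k(2^{r/k-9/2}-1/2)$. Finally, $r/k\ge n/(4k)-3/8$.

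The rest of this section is devoted to the proof of Proposition~\ref{pr:curve}, which uses the notion of a ladder.

\subsection*{Ladders}
Let $\Sigma$ have genus at least two, and let $\wt\Sigma$ be its universal cover. By a \emph{structure} we mean the conformal class of a piecewise smooth Riemannian metric on~$\Sigma$. By uniformization, each structure identifies $\wt\Sigma$ with the unit disk and endows it with a hyperbolic metric invariant under deck transformations. For any two structures, the identity map of $\wt\Sigma$ is quasiconformal and therefore extends to the boundary of the disk. We use these extensions to identify all the boundary circles with a single circle~$S$. (For the basic facts on quasiconformal maps, see~\cite{LV73}.)

\begin{defn}
Let $g$ be a deck transformation and let $m\ge1$. A \emph{ladder of period $m$ for $g$} is a sequence $(I_j)_{j\in\Z}$ of non-degenerate proper closed arcs of $S$ with the following properties, where $J_j$ denotes the closure of $S\setminus I_j$.
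\begin{enumerate}
\item[(i)] For each $j$, the arc $I_j$ lies in the interior of $I_{j+1}$, and $gI_j=I_{j+m}$.
\item[(ii)] For each $j$, there is a deck transformation $h$ such that $hI_j$ and $hJ_{j+1}$ lie in different components of $S\setminus(I_j\cup J_{j+1})$.
\end{enumerate}
\end{defn}

This definition does not depend on a structure.

\begin{lem}\label{lem:example}
A deck transformation of $\wt\Sigma_r$ corresponding to $\gamma_r^p$ has a ladder of period $2rp$.
\end{lem}

\begin{proof}
We work in the right-angled metric constructed above. Let $\wt\gamma$ be a lift of~$\gamma_r$, and let $g$ be the translation along $\wt\gamma$ by $p$ periods. The crossings on $\wt\gamma$ are labeled by the periodic extension of the word~\eqref{eq:word}, and we number its blocks by the integers. Let $\lambda_j$ be the lift of $\gamma_r$ that crosses $\wt\gamma$ at the last letter of the $j$th block. Let $I_j$ be the arc of $S$ that is cut off by $\lambda_j$ and contains the backward end of~$\wt\gamma$. All the lines $\lambda_j$ are perpendicular to~$\wt\gamma$, so (i) holds with $m=2rp$.

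Let $\sigma$ be the segment of $\wt\gamma$ between $\lambda_j$ and $\lambda_{j+1}$. Its interior contains two points $u$ and $u'$ lying over the same double point $x_{j+1}$, one for each passage. Let $h$ be the deck transformation with $hu=u'$. Then $\sigma$ and $h\sigma$ form a right-angled cross centered at~$u'$. The lines $\lambda_j$, $h\lambda_j$, $\lambda_{j+1}$, $h\lambda_{j+1}$ are perpendicular to the four arms of this cross at their ends.

Lines at opposite arms have a common perpendicular and so are disjoint. Lines at adjacent arms are distinct lifts of~$\gamma_r$. If they met, they would meet at a right angle and would bound, together with the two arms, a quadrilateral with four right angles. This is impossible. Also, distinct lifts of a closed geodesic have no common endpoints. Hence the arcs $I_j$, $hI_j$, $J_{j+1}$, $hJ_{j+1}$ are pairwise disjoint. The arcs $hI_j$ and $hJ_{j+1}$ contain the two ends of $h\wt\gamma$, which lie on different sides of~$\wt\gamma$. This gives~(ii).
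\end{proof}

Fix a ladder of period $m$ for~$g$. Given a structure $X$, let $\lambda_j^X$ be the geodesic joining the endpoints of $I_j$. Let $H_j^X$ be the closed half-plane bounded by $\lambda_j^X$ and $I_j$. Put $d_0=\operatorname{arcosh}3=1.76\ldots$

\begin{lem}\label{lem:gap}
For every structure $X$ and every $j$, the distance between $\lambda_j^X$ and $\lambda_{j+1}^X$ is at least~$d_0$.
\end{lem}

\begin{proof}
Denote this distance by $d$. The two geodesics are opposite sides of an ideal quadrilateral. If $d^*$ is the distance between the other two sides, then $\sinh(d/2)\sinh(d^*/2)=1$. By (ii), the geodesics $h\lambda_j^X$ and $h\lambda_{j+1}^X$ lie beyond these other sides, one beyond each. Since $h$ is an isometry, it follows that $d\ge d^*$. Thus $\sinh(d/2)\ge1$, which means that $\cosh d\ge3$.
\end{proof}

By Lemma~\ref{lem:gap}, the increasing half-planes $H_j^X$ have empty intersection and cover $\wt\Sigma$. So we can define the \emph{level} of a point $z\in\wt\Sigma$ as
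\[
\ell_X(z)=\min\{j\colon z\in H_j^X\}.
\]
Clearly, $\ell_X(gz)=\ell_X(z)+m$. A path joining two points whose levels differ by at least four meets four consecutive geodesics $\lambda_j^X$. Since $3d_0>4$, we obtain
\begin{equation}\label{eq:near}
\operatorname{dist}_X(z,z')\le4\quad\Longrightarrow\quad|\ell_X(z)-\ell_X(z')|\le3 .
\end{equation}

The next lemma is an instance of the Hersch--Pfluger estimate for the distortion of harmonic measure~\cite{HP52}. We include the argument because we need the constant.

\begin{lem}\label{lem:speed}
If the identity map from a structure $X$ to a structure $X'$ is $2$-quasiconformal, then $|\ell_X(z)-\ell_{X'}(z)|\le1$ for all $z\in\wt\Sigma$.
\end{lem}

\begin{proof}
For $0<\theta<\pi$, let $M(\theta)$ be the modulus of the family of curves in the unit disk that join two centrally symmetric boundary arcs of angle~$\theta$. The Schwarz--Christoffel formula gives
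\[
M(\theta)=\mathcal K\bigl(\sin\tfrac\theta2\bigr)\big/\mathcal K\bigl(\cos\tfrac\theta2\bigr),
\]
where $\mathcal K$ is the complete elliptic integral of the first kind. This function increases, and $M(\pi/2)=1$. By Landen's identity, $M(\theta)=1/2$ when $\sin(\theta/2)=3-2\sqrt2$.

By symmetry, it suffices to rule out that $z\in H_j^X$ and $z\notin H_{j+1}^{X'}$ for some~$j$. Suppose that this happens. Uniformize both structures so that $z$ is the center of the disk. The identity map becomes a $2$-quasiconformal self-map $f$ of the disk with $f(0)=0$.

In the first disk, $I_j$ has angle at least~$\pi$. In the second disk, $z$ is at a distance $\delta\ge d_0$ from $H_j^{X'}$ by Lemma~\ref{lem:gap}. So $I_j$ has angle $2\theta<\pi$ there, where $\sin\theta=1/\cosh\delta\le1/3$. Hence
\[
\sin^2\frac\theta2\le\frac{3-2\sqrt2}{6}<(3-2\sqrt2)^2,
\]
and $M(\theta)<1/2$.

Now lift $f$ through the branched cover $\zeta\mapsto\zeta^2$. We get a $2$-quasiconformal self-map of the disk. It takes two centrally symmetric arcs of angle at least $\pi/2$ to two centrally symmetric arcs of angle~$\theta$. So it takes a curve family of modulus at least $1$ to a family of modulus less than $1/2$. This is a contradiction.
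\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:curve}]
Let $c$ be the given curve, and let $\alpha_1,\dots,\alpha_k$ be its consecutive embedded arcs. Denote by $t_i$ the number of double points on $\alpha_i$, so that $t_1+\dots+t_k=2N$.

We regard $c$ as a graph whose vertices are the double points and the $k$ cut points. Divide a regular neighborhood of $c$ into squares, one centered at each vertex and one for each edge, with $c$ running along their midlines. Make each square a Euclidean unit square, and extend this metric arbitrarily over the rest of~$\Sigma_r$. Let $X$ be the resulting structure.

Take $g$ and its ladder of period $m=2rp$ from Lemma~\ref{lem:example}. Lifting the homotopy from $\gamma_r^p$ to $c$, we get points $z_0,z_1,\dots,z_k=gz_0$ in $\wt\Sigma_r$ such that $z_{i-1}$ and $z_i$ are joined by a lift of~$\alpha_i$. We claim that
\begin{equation}\label{eq:arc}
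|\ell_X(z_i)-\ell_X(z_{i-1})|\le2\log_2(t_i+1)+7 .
\end{equation}

Since $\alpha_i$ is embedded, the squares that it meets are distinct. They form an embedded rectangle $R$ of height $1$ and length $2t_i+3$. The arc $\alpha_i$ is the horizontal segment joining the centers of the first and the last square. Let $Q\subset R$ be the subrectangle of height $1$ and length $2t_i+2$ whose midline is~$\alpha_i$.

For $s=0,1,2,\dots$, let $X_s$ be the structure obtained by replacing the metric $dx^2+dy^2$ on $Q$ with $4^{-s}dx^2+dy^2$ and leaving the metric unchanged elsewhere. Then $X_0=X$, and the identity map from $X_s$ to $X_{s+1}$ is $2$-quasiconformal.

Put $s=\lceil\log_2(2t_i+2)\rceil$. In the structure $X_s$, the rectangle $R$ is conformally equivalent to a Euclidean rectangle in which $\alpha_i$ is a segment of length at most $1$, lying at distance $1/2$ from the boundary. The Schwarz--Pick lemma, applied to disks of radius $1/2$ centered on $\alpha_i$, shows that the hyperbolic metric of $X_s$ has density at most $4$ along~$\alpha_i$. Hence $\operatorname{dist}_{X_s}(z_{i-1},z_i)\le4$. By~\eqref{eq:near}, the levels of $z_{i-1}$ and $z_i$ in $X_s$ differ by at most three.

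By Lemma~\ref{lem:speed}, each of these levels changes by at most $s$ when we return from $X_s$ to~$X$. So the left-hand side of~\eqref{eq:arc} is at most $2s+3$. Since $s<\log_2(t_i+1)+2$, the claim follows.

Summing~\eqref{eq:arc} over $i$ and using the concavity of the logarithm, we obtain
\[
2rp=\ell_X(z_k)-\ell_X(z_0)\le k\Bigl(2\log_2\Bigl(\frac{2N}k+1\Bigr)+7\Bigr).
\]
This is equivalent to the required inequality. Proposition~\ref{pr:curve} and Theorem~\ref{th:lower} are proved.
\end{proof}

\section{Remarks and comments}\label{sec:remarks}

\subsection{Algorithms and virtual crossings}
The paper~\cite{BCMS24} also considers meander diagrams and \emph{strong} semi-meander and meander diagrams, in which virtual self-crossings of the arcs are forbidden as well. All of these are $2$-arc diagrams, so Theorem~\ref{th:lower} applies to them.

The conclusion remains exponential if the virtual crossings of the initial diagram are counted. Indeed, a block of~\eqref{eq:word} is obtained from the long trefoil curve $xvyxvy$, or from its mirror image, by making the crossing $v$ virtual. Thus our knots have plane diagrams with $n=6r$ crossings of both kinds, while their semi-meander diagrams have at least $2^{n/12-7/2}-1$ classical crossings. So the bound $\sqrt3^{\,n}$ of~\cite{BCMS24} can be improved only in its base. In particular, any algorithm that writes down a semi-meander diagram of a given virtual knot takes exponential time in the worst case.

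\subsection{Knots of bounded genus}
A superpolynomial bound holds already on a fixed surface. The class of $\gamma_r^p$ contains a curve with $4rp^2+p-1$ double points, made of $p$ parallel copies of~$\gamma_r$. Taking $r=1$ and applying Lemma~\ref{lem:descent} and Proposition~\ref{pr:curve}, we obtain the following.

\begin{cor}
For each $p\ge1$ there is a virtual knot $K$ of genus two with $\cro(K)\le5p^2$ and $\cro_k(K)\ge\frac k2\bigl(2^{p/k-7/2}-1\bigr)$ for all $k\ge2$.
\end{cor}

\subsection{Classical knots}\label{subsec:classical}
Our examples are not classical, and we do not decide whether $\cro_2$ is polynomially bounded on classical knots. The results do restrict the possible approaches from both sides. By Theorem~\ref{th:lower}, a subexponential construction must use the planarity of the diagram, since no such construction works on all surfaces. By Theorem~\ref{th:welded}, a superquadratic lower bound cannot come from an argument that is also valid for welded diagrams.

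\section{Diagrams composed of many arcs}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Realize a diagram of $K$ with at most $n$ crossings on a surface. Cut its Gauss circle into consecutive arcs $\alpha_i$, $i\in\Z/k\Z$, each containing at most $\lceil2n/k\rceil$ ends of arrows. Let $s_i$ denote the current number of self-crossings of~$\alpha_i$.

Suppose that $s_i>0$. Let $x$ be the first self-crossing of $\alpha_i$ met when we travel along~$\alpha_i$, and let $\beta$ be the part of $\alpha_i$ traversed up to that moment. Perform the finger move: pull the other strand of $x$ along $\beta$ and over its initial point. This replaces $x$ with a crossing between $\alpha_i$ and $\alpha_{i-1}$. Each crossing in the interior of $\beta$ is a crossing of $\alpha_i$ with some $\alpha_j$, $j\ne i$, and it gives rise to two more crossings of the same pair of arcs. Thus $s_i$ drops by one, and the other numbers $s_j$ do not change. After finitely many moves we reach a $k$-arc diagram.

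To count its crossings, assign the weight $3^{s_i+s_j}$ to a crossing between $\alpha_i$ and $\alpha_j$, $i\ne j$, and the weight $3^{s_i+s_{i-1}}$ to a self-crossing of~$\alpha_i$. Under the move above, each crossing that is tripled has its weight divided by three. The crossing replacing $x$ is lighter than $x$ was, and no other weight increases. So the total weight does not increase. At the start it is at most $n\cdot3^{\lceil2n/k\rceil}$, because $2s_i\le\lceil2n/k\rceil$ for all~$i$. At the end it equals the number of crossings.
\end{proof}

Let $F_k(n)$ be the maximum of $\cro_k(K)$ over all virtual knots with $\cro(K)\le n$. Theorems~\ref{th:lower} and~\ref{th:upper} give, for $n\ge4$,
\[
\frac kn\Bigl(2^{\frac n{4k}-5}-\frac12\Bigr)\ \le\ \frac{F_k(n)}n\ \le\ 3^{\lceil2n/k\rceil}.
\]
This answers (Q2).

\begin{cor}
Let $k=k(n)\ge2$. Then $F_k(n)$ is bounded by a polynomial in $n$ if and only if $n/k=O(\log n)$, and $F_k(n)=O(n)$ if and only if $n/k=O(1)$.
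\end{cor}

\section{Proof of Theorem~\ref{th:welded}}\label{sec:welded}

In this section we work with Gauss diagrams up to welded equivalence. We denote an arrow and its head by the same letter, and we read heads along the orientation of the circle. A \emph{copy} of an arrow $b$ is a new arrow whose tail is placed next to the tail of~$b$. The copy is \emph{positive} if it has the same sign as $b$, and \emph{negative} otherwise; in words, these copies are written as $b$ and $b^{-1}$. We use three moves, all of which belong to the arrow calculus of J.-B.~Meilhan and A.~Yasuhara~\cite{MY19}.
\begin{itemize}
\item[(W1)] Two adjacent tails may be exchanged.
\item[(W2)] Two arrows of opposite signs with adjacent heads and adjacent tails may be inserted or deleted.
\item[(W3)] The tail of $a$ may be slid forward past the head of another arrow $b$, while the head $a$ is replaced with three consecutive heads $b\,a\,b^{-1}$. For a backward slide, the replacement is $b^{-1}a\,b$.
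\end{itemize}
Move (W2) is the second Reidemeister move. Move (W3) is one step of the finger move. The understrand of $a$ is pulled along the strand above it, and therefore passes twice under the overstrand of~$b$. In a forward slide, it does so first in the direction of the strand it follows and then in the opposite direction, which gives the stated signs.

We call an interval of the circle \emph{symmetric} if its heads read
\[
b_1\cdots b_m\,c_m\cdots c_1,\qquad m\ge0,
\]
where, for each $j$, the arrows $b_j$ and $c_j$ have opposite signs and their tails are joined by an interval free of heads. A finger crosses such an interval at no cost.

\begin{lem}\label{lem:symmetric}
Let $E$ be a symmetric interval, and let $a$ be an arrow whose head lies outside~$E$. Then the tail of $a$ may be moved from one end of $E$ to the other with no further change in the diagram.
\end{lem}

\begin{proof}
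Slide the tail through $E$ by (W1) and (W3). The head $a$ is replaced with $w\,a\,w^{-1}$ or $w^{-1}a\,w$, where $w$ is a word of copies reading $b_1\cdots b_mc_m\cdots c_1$. All the new heads lie in a small interval around $a$ that contains no tails. So the tails of the copies of $b_j$ and $c_j$ are joined by an interval free of heads, and (W1) makes them adjacent. Hence $w$ and $w^{-1}$ can be deleted by (W2), starting from the middle.
\end{proof}

Take a Gauss diagram with $n$ arrows and cut its circle open to get an interval $P$ with heads $a_1,\dots,a_n$. Let $i(q)$ be the number of heads that precede the tail of $a_q$ in~$P$. We call $a_q$ \emph{early} if $i(q)<q$ and \emph{late} otherwise. We transform the diagram in three steps.

\begin{itemize}
\item[Step 1.] Using $n$ nested moves (W2), insert just before $P$ an interval $U$ with heads
\[
a'_1\cdots a'_n\,a''_n\cdots a''_1,
\]
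where $a'_j$ and $a''_j$ are a positive and a negative copy of~$a_j$. Their tails lie on~$P$.

Now treat the early arrows $a_q$ in the order of \emph{decreasing}~$q$. Let $i=i(q)$. The arrows $a_1,\dots,a_i$ have not been touched yet, because $i<q$. Hence the interval with heads $a''_i\cdots a''_1a_1\cdots a_i$ is symmetric, and it does not contain the head~$a_q$. By Lemma~\ref{lem:symmetric}, we can move the tail of $a_q$ backward through this interval into~$U$. It lands between $a''_{i+1}$ and $a''_i$, or after $a''_1$ if $i=0$.

\item[Step 2.] In the same way, insert just after $P$ an interval $V$ with heads
\[
b''_n\cdots b''_1\,b'_1\cdots b'_n,
\]
where $b'_j$ and $b''_j$ are a positive and a negative copy of $a_j$ \emph{in its present position}. Their tails lie on $U$ if $a_j$ is early and on $P$ if $a_j$ is late.

Treat the late arrows $a_q$ in the order of \emph{increasing}~$q$. Let $i=i(q)$. The arrows $a_{i+1},\dots,a_n$ have not been touched during this step, because $i\ge q$. Hence the interval with heads $a_{i+1}\cdots a_nb''_n\cdots b''_{i+1}$ is symmetric, and it does not contain the head~$a_q$. By Lemma~\ref{lem:symmetric}, we can move the tail of $a_q$ forward through it into~$V$.

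The diagram now has $5n$ arrows. An arrow with its head on $U$ has its tail on~$P$. An arrow with its head on $P$ has its tail on $U$ or~$V$. An arrow with its head on $V$ has its tail on $U$ or~$P$. So $U$, $P$, $V$ form a $3$-arc diagram, which proves the first assertion.

\item[Step 3.] The intervals $V$ and $U$ are adjacent, and the only arrows joining them are $b'_q$ and $b''_q$ for the early arrows~$a_q$. Slide the tail of each of these forward from $U$ into $P$ by (W1) and (W3). Such a tail passes the $i(q)\le q-1$ heads $a''_{i(q)},\dots,a''_1$. Each passage creates two copies of some~$a''_j$, with heads on $V$ and tails on~$P$. No heads are added to~$U$.
\end{itemize}

After Step~3, every arrow joins $P$ with the arc $V\cup U$. Thus the diagram is semi-meander, and the number of its arrows is at most
\[
5n+\sum_{q=1}^n4(q-1)=2n^2+3n .
\]
Theorem~\ref{th:welded} is proved. \qed

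\begin{thebibliography}{BCMS24}

\bibitem[AST11]{AST11} C.~Adams, R.~Shinjo, and K.~Tanaka, \emph{Complementary regions of knot and link diagrams}, Ann. Comb. \textbf{15} (2011), 549--563.

\bibitem[Bel23]{Bel23} Y.~Belousov, \emph{On the complexity of meander-like diagrams of knots}, arXiv:2312.05014.

\bibitem[BCMS24]{BCMS24} Y.~Belousov, V.~Chernov, A.~Malyutin, and R.~Sadykov, \emph{Meander diagrams of virtual knots}, arXiv:2407.07164.

\bibitem[BM18]{BM18} Y.~Belousov and A.~Malyutin, \emph{Meander diagrams of knots and spatial graphs: proofs of generalized Jablan--Radovi\'c conjectures}, arXiv:1803.10879.

\bibitem[Cal08]{Cal08} D.~Calegari, \emph{Word length in surface groups with characteristic generating sets}, Proc. Amer. Math. Soc. \textbf{136} (2008), 2631--2637.

\bibitem[CKS02]{CKS02} J.\,S.~Carter, S.~Kamada, and M.~Saito, \emph{Stable equivalence of knots on surfaces and virtual knot cobordisms}, J. Knot Theory Ramifications \textbf{11} (2002), 311--322.

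\bibitem[Dow11]{Dow11} S.~Dowdall, \emph{Dilatation versus self-intersection number for point-pushing pseudo-Anosov homeomorphisms}, J. Topol. \textbf{4} (2011), 942--984.

\bibitem[EHLN19]{EHLN19} C.~Even-Zohar, J.~Hass, N.~Linial, and T.~Nowik, \emph{Universal knot diagrams}, J. Knot Theory Ramifications \textbf{28} (2019), 1950031.

\bibitem[FRR97]{FRR97} R.~Fenn, R.~Rim\'anyi, and C.~Rourke, \emph{The braid-permutation group}, Topology \textbf{36} (1997), 123--135.

\bibitem[GPV00]{GPV00} M.~Goussarov, M.~Polyak, and O.~Viro, \emph{Finite-type invariants of classical and virtual knots}, Topology \textbf{39} (2000), 1045--1068.

\bibitem[Hem01]{Hem01} J.~Hempel, \emph{3-manifolds as viewed from the curve complex}, Topology \textbf{40} (2001), 631--657.

\bibitem[HP52]{HP52} J.~Hersch and A.~Pfluger, \emph{G\'en\'eralisation du lemme de Schwarz et du principe de la mesure harmonique pour les fonctions pseudo-analytiques}, C. R. Acad. Sci. Paris \textbf{234} (1952), 43--45.

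\bibitem[Hot60]{Hot60} G.~Hotz, \emph{Arkadenfadendarstellung von Knoten und eine neue Darstellung der Knotengruppe}, Abh. Math. Sem. Univ. Hamburg \textbf{24} (1960), 132--148.

\bibitem[Kau99]{Kau99} L.\,H.~Kauffman, \emph{Virtual knot theory}, European J. Combin. \textbf{20} (1999), 663--690.

\bibitem[Kup03]{Kup03} G.~Kuperberg, \emph{What is a virtual link?}, Algebr. Geom. Topol. \textbf{3} (2003), 587--591.

\bibitem[LV73]{LV73} O.~Lehto and K.\,I.~Virtanen, \emph{Quasiconformal mappings in the plane}, 2nd ed., Springer, 1973.

\bibitem[Man13]{Man13} V.\,O.~Manturov, \emph{Parity and projection from virtual knots to classical knots}, J. Knot Theory Ramifications \textbf{22} (2013), 1350044.

\bibitem[MM99]{MM99} H.~Masur and Y.~Minsky, \emph{Geometry of the complex of curves~I: Hyperbolicity}, Invent. Math. \textbf{138} (1999), 103--149.

\bibitem[MY19]{MY19} J.-B.~Meilhan and A.~Yasuhara, \emph{Arrow calculus for welded and classical links}, Algebr. Geom. Topol. \textbf{19} (2019), 397--456.

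\bibitem[Owa18]{Owa18} N.~Owad, \emph{Straight knots}, arXiv:1801.10428.

\bibitem[Oza07]{Oza07} M.~Ozawa, \emph{Edge number of knots and links}, preprint, 2007.

\end{thebibliography}

\end{document}
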